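\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand\emp\varnothing
\newcommand\eps\varepsilon
\newcommand\E{\mathbb E}
\DeclareMathOperator\Var{Var}

\begin{document}

\title{On the number of vertices in highly chromatic graphs of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We improve the explicit and the asymptotic lower bounds for the order of a graph with given chromatic number and no short odd cycles. In particular, every triangle-free graph on $N$ vertices can be colored in $(\sqrt{8/e}+o(1))\sqrt{N/\ln N}$ colors.
\end{abstract}

\section{Introduction}

Erd\H os~\cite{erdos} proved that a graph without short cycles may have an arbitrarily large chromatic number. Such a graph needs many vertices, even if only the short \emph{odd} cycles are forbidden. Berlov and Bogdanov~\cite{bb} measured this by the following function.

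\begin{Def}
  Let $n\geq1$ and $k\geq2$ be integers. Call a graph \emph{$k$-admissible} if each of its odd cycles has length at least $2k+1$. Then $f(n,k)$ is the largest integer such that all $k$-admissible graphs with at most $f(n,k)$ vertices are $n$-colorable.
\end{Def}

As noted in~\cite{bb}, a theorem of Kierstead, Szemer\'edi, and Trotter~\cite{kst} gives
\begin{equation}
  f(n,k)\geq\left(\frac k{2(n-1)}\right)^{n-1}-1,
  \label{old-kst}
\end{equation}
and the graphs of Schrijver~\cite{schrijver} show that $k^{n-1}$ is the right order of growth for fixed~$n$. For $n=3$, a result of Jiang~\cite{jiang} gives $f(3,k)\geq(k-1)^2$.

The bound~\eqref{old-kst} is void when $n$ is large compared to~$k$. The main theorem of~\cite{bb} covers all $n,k\geq2$:
\begin{equation}
  f(n,k)\geq\frac{(n+k)(n+k+1)\cdots(n+2k-1)}{2^{k-1}k^k}.
  \label{old-bb}
\end{equation}
Later, Kamal and Karasev~\cite{kk} combined the ideas of~\cite{bb} with the discrete systolic inequality of Avvakumov, Balitskiy, Hubard, and Karasev~\cite{abhk}. With $[x^r]$ denoting the coefficient of~$x^r$, their Theorem~1.2 reads
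\begin{equation}
  f(n,k)\geq 1+\sum_{m=2}^n\,[x^{k-1}]\frac{1+x}{(1-x)^{\lfloor m/2\rfloor+1}}.
  \label{old-kk}
\end{equation}

For fixed~$k$ and $n\to\infty$, an additional logarithmic factor is known. The bounds of Denley~\cite{denley} and Shearer~\cite{shearer83,shearer95} for the independence number imply, by repeated removal of a color class, that
$$
  f(n,k)\geq (c_k-o(1))\,n^k\ln n
$$
for some $c_k>0$. Denley's estimate for regular graphs, balanced against~\cite{shearer83}, corresponds to $c_k=k^{-k}$. For $k=2$ this order of growth is exact by Kim's theorem~\cite{kim}. The best constant known to us in that case is $c_2=1/2$: Davies and Illingworth~\cite{di} showed that triangle-free graphs on $N$ vertices have chromatic number at most $(2+o(1))\sqrt{N/\ln N}$.

We improve all these lower bounds. Section~2 contains estimates for the sizes of balls and a recurrent bound for $f(n,k)$. In Section~3 we deduce an explicit bound (Theorem~\ref{explicit}) which exceeds each of \eqref{old-kst}, \eqref{old-bb}, and~\eqref{old-kk} for all $n\geq3$ and $k\geq2$. For instance, it gives $f(n,n)\geq 3.33^{\,n-o(n)}$, while \eqref{old-kk} gives $(2.598\ldots)^{n+o(n)}$. Section~4 contains the main result (Theorem~\ref{main}): for every fixed $k\geq2$,
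$$
  f(n,k)\geq\left(\frac{e^{k-1}}{k^k}-o(1)\right)n^k\ln n .
$$
For $k=2$, this replaces the constant~$2$ of Davies and Illingworth by $\sqrt{8/e}<1.716$. When one of the two parameters is fixed, the order of growth of the known bounds is not changed; the gain is a factor exponential in that parameter.

\section{Recurrent bounds}

Throughout this section, $k\geq2$ and $G=(V,E)$ is a $k$-admissible graph.

A set of vertices is \emph{stable} if it spans no edges; the word ``independent'' is reserved for random variables. For $W\subseteq V$, let $\chi(W)$ be the chromatic number of the subgraph induced by~$W$, and let $\partial W$ be the set of vertices outside~$W$ having a neighbor in~$W$. As in~\cite{bb}, $U_r(v)$ and $S_r(v)$ are the sets of vertices at distance at most~$r$ and exactly~$r$ from~$v$. We also put
$$
  Q_r(v)=S_r(v)\cup S_{r-2}(v)\cup S_{r-4}(v)\cup\cdots,\qquad Q_{-1}(v)=\emp,
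$$
so that $U_r(v)=Q_r(v)\sqcup Q_{r-1}(v)$. The center~$v$ is omitted when it is clear. The next fact is standard (cf.~\cite[Proposition~1]{bb}).

\begin{Prop}
  \label{spheres}
  For every $v\in V$ and $r\leq k-1$, the set $Q_r$ is stable and $\partial Q_r\subseteq Q_{r+1}$.
\end{Prop}

\begin{proof}
An edge inside $S_j$ lies on a closed walk of length $2j+1$, and such a walk contains an odd cycle. Hence for $j\leq k-1$ all neighbors of a vertex of~$S_j$ lie in $S_{j-1}\cup S_{j+1}$.
\end{proof}

For $v\in V$ and $W\subseteq V$, consider the series
$$
  P_{v,W}(x)=\sum_{r\geq0}|W\cap U_r(v)|\,x^r,
$$
the distances being measured in~$G$. We write $P\succeq P'$ if $[x^r]P\geq[x^r]P'$ for $0\leq r\leq k$. This relation survives multiplication by a series with nonnegative coefficients.

In each of the next three lemmas we spend one or two colors on as many vertices as possible, and compare the outcome with its modification inside a ball. This is the minimal separator method of Guth~\cite{guth} and Papasoglu~\cite{papasoglu}, which was brought to the discrete setting in~\cite{abhk,kk}.

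\begin{Lemma}
  \label{one}
  Let $X$ be a largest stable subset of $W\subseteq V$, and let $Z=W\setminus X$. Then $\chi(Z)\geq\chi(W)-1$, and $P_{v,W}\succeq(1+x)P_{v,Z}$ for all $v\in V$.
\end{Lemma}

\begin{proof}
The first claim is clear. For $r\leq k-1$, the set $(X\setminus Q_{r+1})\cup(W\cap Q_r)$ is stable by Proposition~\ref{spheres}. It is not larger than~$X$, so $|Z\cap Q_r|\leq|X\cap Q_{r+1}|$. Adding these inequalities for $r$ and $r-1$, we get $|Z\cap U_r|\leq|X\cap U_{r+1}|$. Thus $|W\cap U_{r+1}|\geq|Z\cap U_{r+1}|+|Z\cap U_r|$ for $0\leq r\leq k-1$.
\end{proof}

\begin{Lemma}
  \label{two}
  Every $W\subseteq V$ has a subset~$Z$ such that $\chi(Z)\geq\chi(W)-2$, and $P_{v,W}\succeq\frac{1+x}{1-x}P_{v,Z}$ for all $v\in V$.
\end{Lemma}

\begin{proof}
Choose disjoint stable sets $X,Y\subseteq W$ with $|X|+|Y|$ as large as possible, and put $Z=W\setminus(X\cup Y)$. For $0\leq r\leq k-1$, the sets
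$$
  X'=(X\setminus U_{r+1})\cup(W\cap Q_r),\qquad
  Y'=(Y\setminus U_r)\cup(W\cap Q_{r-1})
$$
are disjoint and stable. Their total size is $|X|+|Y|+|Z\cap U_r|-|X\cap S_{r+1}|$, so $|X\cap S_{r+1}|\geq|Z\cap U_r|$. By symmetry, the same holds with $Y$ in place of~$X$. Therefore, for $s\leq k$ we have
\[
  |W\cap U_s|\geq|Z\cap U_s|+2\sum_{r=0}^{s-1}|Z\cap U_r|.\qedhere
\]
\end{proof}

\begin{Lemma}
  \label{shared}
  Every $W\subseteq V$ with $\chi(W)\geq3$ has a subset~$Z$ such that $\chi(Z)\geq\chi(W)-1$, and $P_{v,W}\succeq\bigl(1+\frac{x^2}{1-x}\bigr)P_{v,Z}$ for all $v\in V$.
\end{Lemma}

\begin{proof}
Call a pair of disjoint sets $X,Y\subseteq W$ \emph{good} if $X$ is stable and, for each $y\in Y$, all neighbors of~$y$ in~$W$ belong to~$X$. Choose a good pair with $|X|+|Y|$ as large as possible, and put $Z=W\setminus(X\cup Y)$. Since $\chi(W)\geq3$, the set~$Z$ is nonempty. A proper coloring of~$Z$ extends to~$W$ if we give one of its colors to~$Y$ and a new color to~$X$. Hence $\chi(Z)\geq\chi(W)-1$.

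For $0\leq r\leq k-2$, consider the disjoint sets
$$
  X'=(X\setminus U_{r+1})\cup(W\cap Q_r),\qquad
  Y'=\bigl(Y\setminus(U_r\cup S_{r+2})\bigr)\cup(W\cap Q_{r-1}).
$$
The set $X'$ is stable. Let $u\in W$ be a neighbor of $y\in Y'$. If $y\in Q_{r-1}$, then $u\in Q_r$. If $y\in Y\cap S_{r+1}$, then $u\in S_r$ or $u\in X\cap S_{r+2}$, because $S_{r+1}$ is stable. If $y\in Y\setminus U_{r+2}$, then $u\in X\setminus U_{r+1}$. In all cases $u\in X'$, so the pair $X',Y'$ is good. By maximality,
$$
  |Z\cap U_r|\leq|X\cap S_{r+1}|+|Y\cap S_{r+2}|.
$$
Summing over~$r$, we obtain $|W\cap U_s|\geq|Z\cap U_s|+\sum_{r=0}^{s-2}|Z\cap U_r|$ for $s\leq k$.
\end{proof}

\begin{Remark}
The factor $\frac{1+x}{1-x}$ appears in~\cite{abhk} for simplicial complexes under a cup-length assumption; for graphs, the induction step in~\cite{kk} yields $\frac1{1-x}$ for two colors. Reusing an old color away from the boundary, as in Lemma~\ref{shared}, goes back to~\cite{kst} and~\cite[Lemma~2]{bb}.
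\end{Remark}

For $n\geq2$, define
$$
  L(n,r)=\max\ [x^r]\ \frac{(1+x)^a}{1-x}\left(\frac{1+x}{1-x}\right)^b\left(1+\frac{x^2}{1-x}\right)^c,
$$
where the maximum is taken over the integers $a,c\geq0$ and $b\geq1$ with $a+2b+c=n$.

\begin{Theorem}
  \label{recurr}
  Let $n\geq2$ and $0\leq r\leq k$. Every $k$-admissible graph with chromatic number greater than~$n$ has a ball of radius~$r$ with at least $L(n,r)$ vertices. Moreover,
  \begin{equation}
    f(n,k)\geq f(n-1,k)+L(n,k-1).
    \label{rec}
  \end{equation}
\end{Theorem}

\begin{proof}
Take $a,b,c$ attaining the maximum. Starting from $W=V$, apply Lemma~\ref{shared} $c$ times, then Lemma~\ref{two} $b$ times, and then Lemma~\ref{one} $a$ times, each time replacing $W$ by~$Z$. The chromatic number drops by at most~$n$ in total, and it stays at least~$3$ during the first $c$ steps. So the last set~$Z$ contains a vertex~$v$, and $P_{v,Z}\succeq\frac1{1-x}$. The three lemmas now give $|U_r(v)|\geq L(n,r)$.

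The step to~\eqref{rec} is that of~\cite[Lemma~2]{bb}. Let $G$ have $f(n,k)+1$ vertices and chromatic number greater than~$n$, and let $|U_{k-1}(v)|\geq L(n,k-1)$. A proper coloring of $V\setminus U_{k-1}$ in colors $1,\dots,n-1$ would extend to~$G$, with color~$n$ on $Q_{k-1}$ and color~$1$ on $Q_{k-2}$. Hence $|V\setminus U_{k-1}|\geq f(n-1,k)+1$.
\end{proof}

One more consequence of Lemma~\ref{one} will be needed in Section~4.

\begin{Cor}
  \label{clean}
  For every integer $t\geq k$, one can remove $t$ stable sets from~$G$ so that in the remaining graph every stable set has at most $|V|/t$ vertices, and every ball of radius $r\leq k$ has at most $|V|\big/\binom t{k-r}$ vertices.
\end{Cor}

\begin{proof}
Remove a largest stable set $t$ times, and let $Z$ be what is left. No stable subset of~$Z$ is larger than any of the removed sets, which proves the first claim. By Lemma~\ref{one}, $P_{v,V}\succeq(1+x)^tP_{v,Z}$. Comparing the coefficients of~$x^k$, we get $|V|\geq\binom t{k-r}|Z\cap U_r(v)|$. Finally, removing vertices does not decrease distances.
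\end{proof}

\section{Explicit bounds}

Particular choices of $a,b,c$ in Theorem~\ref{recurr} lead to closed formulas.

\begin{Theorem}
  \label{explicit}
  For all $n,k\geq2$ we have
  \begin{align}
    f(n,k)&\geq 1+\sum_{m=2}^nL(m,k-1)\geq
      1+\sum_{m=2}^n\,[x^{k-1}]\frac{(1+x)^{\lceil m/2\rceil}}{(1-x)^{\lfloor m/2\rfloor+1}},
      \label{new-sum}\\
    f(n,k)&\geq\sum_{j\geq1}2^j\binom{\lfloor n/2\rfloor}j\binom kj.
      \label{new-del}
  \end{align}
  If $k\geq2n-3$, then also
  \begin{equation}
    f(n,k)\geq2\binom{k-n+2}{n-1}-1.
    \label{new-long}
  \end{equation}
\end{Theorem}

\begin{proof}
To get~\eqref{new-sum}, iterate~\eqref{rec} starting from $f(1,k)=1$, and then take $b=\lfloor m/2\rfloor$, $c=0$ in the $m$th term.

For the other two bounds we use the inequality $f(n,k)+1\geq L(n,k)$ given by Theorem~\ref{recurr}. Taking $b=\lfloor n/2\rfloor$ and $c=0$, we find
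$$
  L(n,k)\geq[x^k]\frac1{1-x}\left(1+\frac{2x}{1-x}\right)^b=\sum_{j\geq0}2^j\binom bj\binom kj.
$$
Taking $a=0$, $b=1$, and $c=n-2$, we find
\[
  L(n,k)\geq[x^k]\frac{x^{2n-4}(1+x)}{(1-x)^n}
  \geq2\,[x^{k-2n+3}]\frac1{(1-x)^n}=2\binom{k-n+2}{n-1}.\qedhere
\]
\end{proof}

\begin{Remark}
Each term of~\eqref{new-sum} with $m\geq3$ is strictly larger than the corresponding term of~\eqref{old-kk}. For $k=n$, the term of~\eqref{new-del} with $j=\lfloor(3-\sqrt5)n/2\rfloor$ is $\varphi^{5n/2-o(n)}$ by Stirling's formula. Here $\varphi=(1+\sqrt5)/2$, so $\varphi^{5/2}>3.33$. The bound~\eqref{old-kk} is $(27/4)^{n/2+o(n)}$ in this case.
\end{Remark}

\begin{Remark}
Put $b=\lfloor n/2\rfloor$. By the AM--GM inequality, the right-hand side of~\eqref{old-bb} is less than $2(1+b/k)^k$. That of~\eqref{new-del} is at least $2\binom{b+k}k-2\geq2(1+b)(1+b/k)^{k-1}-2$. This is at least $2(1+b/k)^k$ unless $(b,k)=(1,2)$, and then \eqref{new-del} gives~$4$ while \eqref{old-bb} gives at most $15/4$. So \eqref{new-del} always exceeds~\eqref{old-bb}.
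\end{Remark}

\begin{Remark}
The bound~\eqref{old-kst} is negative for $k<2(n-1)$. For the other values of~$k$ it is smaller than~\eqref{new-long}, since $\binom pq\geq(p/q)^q$. For fixed~$n$, the coefficient of $k^{n-1}$ grows from $(2n-2)^{1-n}$ to $2/(n-1)!$. For $n=3$, the first inequality in~\eqref{new-sum} gives $f(3,k)\geq k^2+3$, which improves Jiang's bound only in the lower-order terms.
\end{Remark}

\section{Asymptotic bounds}

We follow the outline of Davies and Illingworth~\cite{di}: some colors are spent on lowering the degrees, and the rest of the graph is colored by the following theorem of Molloy~\cite{molloy}. \emph{For every $\gamma>0$ and all sufficiently large~$D$, each triangle-free graph of maximum degree at most~$D$ has chromatic number at most $(1+\gamma)D/\ln D$.}

The difference is that we choose the first color classes at random rather than greedily. Random neighborhoods and spheres were used for independence and fractional chromatic numbers in~\cite{shearer95,cjkp}. Our distribution is instead defined by an extremal property. For a function~$w$ on the vertices, we write $w(A)=\sum_{u\in A}w(u)$.

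\begin{Lemma}
  \label{random}
  Let $w$ be a nonnegative function on the vertices of a graph, and let $T>0$. There is a random stable set~$I$ such that the function $w'(u)=w(u)e^{-T\Pr(u\in I)}$ satisfies
  $$
    w'(A)\leq\frac{w(A\cup\partial A)}{eT}\qquad\text{for every stable set }A.
  $$
\end{Lemma}

\begin{proof}
Write $\rho(u)=\Pr(u\in I)$. By compactness, we may choose the distribution of~$I$ so as to minimize $\sum_uw(u)e^{-T\rho(u)}$. Given a stable set~$A$, replace $I$ with probability~$p$ by the stable set $(I\setminus\partial A)\cup A$. Then $\rho$ increases by $p(1-\rho)$ on~$A$, decreases by $p\rho$ on~$\partial A$, and does not change elsewhere. The derivative of our sum at $p=0$ is nonnegative, that is,
$$
  \sum_{u\in A}w'(u)(1-\rho(u))\leq\sum_{u\in\partial A}w'(u)\rho(u).
$$
Hence $w'(A)\leq\sum_{u\in A\cup\partial A}w(u)\rho(u)e^{-T\rho(u)}$. It remains to note that $\rho e^{-T\rho}\leq1/(eT)$ for all real~$\rho$.
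\end{proof}

This lemma will only control the expected degrees of the uncolored graph. The degrees need not be concentrated, since one stable set may contain a whole neighborhood. The next lemma shows that expectations are nevertheless sufficient. The edges responsible for large variance lie in dense pairs of sets, and we split the vertices into boundedly many parts so that almost no such edge stays inside a part. Extracting the pairs one by one is similar to the treatment of dense spots in~\cite{lks}.

We use the Efron--Stein inequality~\cite{steele}: \emph{if $X$ is a bounded function of finitely many independent random variables, and $X^{(i)}$ is its value after the $i$th variable is replaced by an independent copy, then $\Var X\leq\frac12\sum_i\E(X-X^{(i)})^2$.}

\begin{Lemma}
  \label{expected}
  For all $C\geq1$ and $0<\delta<1$ there is $d_0$ such that the following holds for $d\geq d_0$. Let $H$ be a triangle-free graph with at most $N$ vertices and maximum degree at most~$Cd$. Let $I_1,\dots,I_m$ be independent random stable sets in~$H$ with $\sum_i\E|I_i|\leq CN$. Suppose that for every vertex, the expected number of its neighbors outside $I_1\cup\dots\cup I_m$ is at most~$d$. Then one can delete at most $7\delta N$ vertices from~$H$ so that the remaining graph has chromatic number at most $m+(1+3\delta)d/\ln d$.
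\end{Lemma}

\begin{proof}
Put $\Delta=Cd$ and $s=\lceil C/\delta^2\rceil$. For $0<\eta<1$, put $\theta(\eta)=\delta\eta^2$, and let $q(\eta)$ be the least positive integer~$q$ with $\bigl(1-\theta(\eta)^{1/(\delta\eta)}\bigr)^q\leq\delta$. Define $\eta_1>\eta_2>\dots>\eta_{s+1}$ by
\begin{equation}
  \eta_1=\frac12,\qquad
  \eta_{h+1}=\frac{\delta^3}{2C^2q(\eta_h)^3(C+1/\eta_h)}.
  \label{eta}
\end{equation}
These numbers depend only on $C$ and~$\delta$.

\smallskip
\emph{Step 1: splitting the edges.}
For a set~$F$ of edges, an \emph{$\eta$-pair} is a pair $(A,B)$ of disjoint vertex sets such that $A$ is nonempty and stable in~$H$, $|B|\leq|A|/\eta$, and at least $\eta\Delta|A|$ edges of~$F$ join $A$ to~$B$.

Let $F_0=E(H)$. For $h=1,\dots,s+1$, obtain $F_h$ from $F_{h-1}$ as follows: while the current edge set has an $\eta_h$-pair $(A,B)$, remove from it all edges between $A$ and~$B$. Since $|F_0|\leq N\Delta$, there is $h\in\{1,\dots,s\}$ with
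$$
  |F_h\setminus F_{h+1}|\leq N\Delta/s\leq\delta^2Nd.
$$
Fix this~$h$ and write $\eta=\eta_h$, $\eta'=\eta_{h+1}$, $\theta=\theta(\eta)$, $q=q(\eta)$, $J=F_h\setminus F_{h+1}$, and $F=F_{h+1}$.

Let $(A_j,B_j)$ be the pairs used on the way from $F_0$ to~$F_h$. Each of them satisfies $|B_j|\leq|A_j|/\eta$ and caused the removal of at least $\eta\Delta|A_j|$ edges. Therefore,
\begin{equation}
  \sum_j|A_j|\leq\frac N\eta,\qquad\sum_j|B_j|\leq\frac N{\eta^2}.
  \label{sizes}
\end{equation}

Let $\deg_F(v,A)$ be the number of edges of~$F$ joining $v$ to~$A$. We claim that
\begin{equation}
  \sum_v\deg_F(v,A)^2\leq2\eta'\Delta^2|A|\qquad\text{for every stable set }A.
  \label{squares}
\end{equation}
Indeed, let $B=\{v:\deg_F(v,A)\geq\eta'\Delta\}$. This set is disjoint from~$A$. Since $\sum_v\deg_F(v,A)\leq\Delta|A|$, we have $|B|\leq|A|/\eta'$, and the vertices outside~$B$ contribute at most $\eta'\Delta^2|A|$ to the sum in~\eqref{squares}. As $F$ has no $\eta'$-pair, $\sum_{v\in B}\deg_F(v,A)\leq\eta'\Delta|A|$. So the vertices of~$B$ contribute at most $\eta'\Delta^2|A|$ as well.

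\smallskip
\emph{Step 2: labeling the vertices.}
For each~$j$, form a set $M_j\subseteq\{1,\dots,q\}$ by including every element with probability~$\theta$. For each vertex~$u$, choose a uniformly random ordering $\pi_u$ of $\{1,\dots,q\}$. All these choices are independent of each other and of the sets~$I_i$. The \emph{label} of~$u$ is the first element in~$\pi_u$ which belongs to $M_j$ for all $j$ with $u\in A_j$. If there is no such element, then $u$ has no label.

By symmetry, a vertex receives any given label with probability at most~$1/q$. The label of~$u$ depends only on~$\pi_u$ and on the sets $M_j$ with $u\in A_j$. Since every $A_j$ is stable, adjacent vertices are labeled independently.

Let $R$ be the complement of $I_1\cup\dots\cup I_m$. Denote by $X_{v,l}$ the number of vertices of~$R$ which have label~$l$ and are joined to~$v$ by an edge of~$F$. By the hypothesis, $\E X_{v,l}\leq d/q$.

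\smallskip
\emph{Step 3: deleting vertices.}
We delete the vertices of the following four kinds.

(i) \emph{Vertices without a label.} By~\eqref{sizes}, at most $\delta N$ vertices lie in $A_j$ for more than $1/(\delta\eta)$ indices~$j$. Any other vertex has no label with probability at most $(1-\theta^{1/(\delta\eta)})^q\leq\delta$. So the expected number of vertices of this kind is at most $2\delta N$.

(ii) \emph{Vertices which, for some~$j$, lie in $B_j$ and have a label from~$M_j$.} If $u\in B_j$, then $u\notin A_j$, so the label of~$u$ is independent of~$M_j$. By~\eqref{sizes}, the expected number of these vertices is at most $\theta\sum_j|B_j|\leq\delta N$.

(iii) \emph{Vertices joined by edges of~$J$ to more than $\delta d/q$ vertices with the same label as their own.} The ends of an edge get equal labels with probability at most~$1/q$. Hence the expected number of these vertices is at most $\frac{2|J|/q}{\delta d/q}\leq2\delta N$.

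(iv) \emph{Vertices $v$ with $X_{v,l}>(1+\delta)d/q$ for some~$l$.} Regard $X_{v,l}$ as a function of the independent variables $I_i$, $M_j$, and~$\pi_u$. Replacing $I_i$ by~$I_i'$ changes it by at most $\max\{\deg_F(v,I_i),\deg_F(v,I_i')\}$. Replacing $M_j$ changes it by at most $\deg_F(v,A_j)$. Replacing $\pi_u$ changes it by at most~$1$, and only if $u$ is a neighbor of~$v$. By the Efron--Stein inequality,
$$
  \Var X_{v,l}\leq\sum_i\E\bigl[\deg_F(v,I_i)^2\bigr]+\sum_j\deg_F(v,A_j)^2+\Delta.
$$
Summing over~$v$ and using \eqref{sizes} and~\eqref{squares}, we get
$$
  \sum_v\Var X_{v,l}\leq2\eta'\Delta^2\left(C+\frac1\eta\right)N+\Delta N.
$$
By Chebyshev's inequality and~\eqref{eta}, the expected number of vertices of this kind is at most
$$
  \frac{q^3}{\delta^2d^2}\left(2\eta'C^2d^2\left(C+\frac1\eta\right)+Cd\right)N
  =\left(\delta+\frac{Cq^3}{\delta^2d}\right)N.
$$
This is at most $2\delta N$ if $d_0$ is large, since $q$ is bounded in terms of $C$ and~$\delta$.

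\smallskip
\emph{Step 4: coloring.}
Fix an outcome in which at most $7\delta N$ vertices are deleted. Let $R_l$ be the set of remaining vertices of~$R$ with label~$l$. An edge outside $J\cup F$ joins some $A_j$ to~$B_j$. The labels of the remaining vertices of~$A_j$ lie in~$M_j$, and by~(ii) those of~$B_j$ do not. So $R_l$ spans only edges of $J\cup F$. By (iii) and~(iv), it induces a graph of maximum degree at most $(1+2\delta)d/q$.

As $q$ is bounded, Molloy's theorem shows that for large~$d_0$ each $R_l$ can be colored in at most $(1+3\delta)d/(q\ln d)$ colors. We use disjoint palettes for $R_1,\dots,R_q$, and $m$ more colors for $I_1\cup\dots\cup I_m$.
\end{proof}

We can now prove the main result. Each use of Lemma~\ref{random} costs $T$ colors, lowers the radius of the balls under control by one, and divides their weight by about~$eT$.

\begin{Theorem}
  \label{main}
  For every fixed $k\geq2$, as $n\to\infty$, we have
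  $$
    f(n,k)\geq\left(\frac{e^{k-1}}{k^k}-o(1)\right)n^k\ln n.
  $$
\end{Theorem}

\begin{proof}
Fix $0<\eps<1$, and let $T$ be an integer which is large in terms of $k$ and~$\eps$. The constants in the $O$-notation depend only on $k$ and~$\eps$. Put
$$
  N=e^{k-1}T^k\ln T,\qquad t=\lceil\eps T\rceil,\qquad d=(1+\eps)T\ln T,
$$
and consider a $k$-admissible graph~$G$ with at most $N$ vertices.

Remove $t$ stable sets from~$G$ as in Corollary~\ref{clean}, and call the remaining graph~$H$. From now on, balls and spheres are taken in~$H$. Every stable set of~$H$ has at most $N/t$ vertices, and
\begin{equation}
  |U_r(v)|=O(N/T^{k-r})\qquad\text{for all $v$ and $0\leq r\leq k$}.
  \label{crude}
\end{equation}

Let $w_0=1$ on the vertices of~$H$. For $j=1,\dots,k-1$, apply Lemma~\ref{random} to $w=w_{j-1}$. Denote the resulting random set by $I^{(j)}$, and put $w_j=w'$; note that $w_j\leq1$. The sphere $A=S_{k-j}(v)$ is stable by Proposition~\ref{spheres}, and $A\cup\partial A\subseteq U_{k-j+1}(v)$. Together with~\eqref{crude}, this gives
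\begin{align*}
  w_j(U_{k-j}(v))&\leq w_j(S_{k-j}(v))+|U_{k-j-1}(v)|\\
  &\leq\frac{w_{j-1}(U_{k-j+1}(v))}{eT}+O\left(\frac N{T^{j+1}}\right).
\end{align*}
Since $w_0(U_k(v))\leq N$, induction on~$j$ yields $w_j(U_{k-j}(v))\leq(1+O(1/T))N/(eT)^j$. In particular, for every~$v$,
\begin{equation}
  w_{k-1}(U_1(v))\leq(1+O(1/T))\,T\ln T\leq d.
  \label{mean}
\end{equation}

Take $T$ copies of each of $I^{(1)},\dots,I^{(k-1)}$, all independent, and call them $I_1,\dots,I_m$, where $m=(k-1)T$. A vertex~$u$ avoids all of them with probability
$$
  \prod_{j=1}^{k-1}\bigl(1-\Pr(u\in I^{(j)})\bigr)^T\leq w_{k-1}(u).
$$
By~\eqref{mean}, the expected number of uncovered neighbors of any vertex is at most~$d$. Moreover, $\sum_i|I_i|\leq mN/t=O(N)$, and the maximum degree of~$H$ is $O(d)$ by~\eqref{crude}. So Lemma~\ref{expected} applies with $\delta=\eps^k$ and some $C=C(k,\eps)$. Hence all but at most $7\eps^kN$ vertices of~$H$ can be colored in at most
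$$
  (k-1)T+(1+3\eps^k)\frac d{\ln d}\leq(k+7\eps)T
$$
colors.

Apply Corollary~\ref{clean} once more, to the graph induced by the uncolored vertices. After $t$ stable sets are removed, its maximum degree is at most
$$
  7\eps^kN\Big/\binom t{k-1}\leq K\eps T\ln T,\qquad\text{where }K=8e^{k-1}(k-1)!.
$$
By Molloy's theorem, what is left can be colored in at most $2K\eps T$ colors. Altogether,
$$
  \chi(G)\leq2t+(k+7\eps)T+2K\eps T\leq\bigl(k+(2K+10)\eps\bigr)T.
$$
Given a large~$n$, take $T=\lfloor n/(k+(2K+10)\eps)\rfloor$. Then
$$
  f(n,k)\geq\lfloor N\rfloor=\left(\frac{e^{k-1}}{(k+(2K+10)\eps)^k}-o(1)\right)n^k\ln n.
$$
Since $K$ does not depend on~$\eps$, the theorem follows by letting $\eps\to0$.
\end{proof}

\begin{Cor}
  For fixed $k\geq2$, every graph on $N$ vertices without odd cycles shorter than $2k+1$ has chromatic number at most
  $$
    (1+o(1))\,\frac ke\left(\frac{ekN}{\ln N}\right)^{1/k}.
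  $$
  For triangle-free graphs, this is $(\sqrt{8/e}+o(1))\sqrt{N/\ln N}$.
\end{Cor}

\begin{proof}
Fix $\gamma>0$ and let $n=\bigl\lceil(1+\gamma)\frac ke(ekN/\ln N)^{1/k}\bigr\rceil$. Then $\ln n\sim\frac1k\ln N$, so Theorem~\ref{main} gives $f(n,k)\geq((1+\gamma)^k-o(1))N\geq N$ for large~$N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhk} S.~Avvakumov, A.~Balitskiy, A.~Hubard, R.~Karasev, Systolic inequalities for the number of vertices, arXiv:2106.10429.

\bibitem{bb} S.\,L.~Berlov, I.\,I.~Bogdanov, On graphs with a large chromatic number containing no small odd cycles, arXiv:1201.3271.

\bibitem{cjkp} W.~Cames van Batenburg, R.~de Joannis de Verclos, R.\,J.~Kang, F.~Pirot, Bipartite induced density in triangle-free graphs, \emph{Electron. J. Combin.} 27 (2020), P2.34.

\bibitem{di} E.~Davies, F.~Illingworth, The $\chi$-Ramsey problem for triangle-free graphs, \emph{SIAM J. Discrete Math.} 36 (2022); arXiv:2107.12288.

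\bibitem{denley} T.~Denley, The independence number of graphs with large odd girth, \emph{Electron. J. Combin.} 1 (1994), R9.

\bibitem{erdos} P.~Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{guth} L.~Guth, Systolic inequalities and minimal hypersurfaces, \emph{Geom. Funct. Anal.} 19 (2010), 1688--1692.

\bibitem{lks} J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein, E.~Szemer\'edi, The approximate Loebl--Koml\'os--S\'os conjecture I: The sparse decomposition, \emph{SIAM J. Discrete Math.} 31 (2017), 945--982.

\bibitem{jiang} T.~Jiang, Small odd cycles in 4-chromatic graphs, \emph{J. Graph Theory} 37 (2001), 115--117.

\bibitem{kk} A.~Kamal, R.~Karasev, Systolic inequalities and chromatic number, arXiv:2210.17090.

\bibitem{kst} H.\,A.~Kierstead, E.~Szemer\'edi, W.\,T.~Trotter, On coloring graphs with locally small chromatic number, \emph{Combinatorica} 4 (1984), 183--185.

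\bibitem{kim} J.\,H.~Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{molloy} M.~Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019), 264--284.

\bibitem{papasoglu} P.~Papasoglu, Uryson width and volume, \emph{Geom. Funct. Anal.} 30 (2020), 574--587.

\bibitem{schrijver} A.~Schrijver, Vertex-critical subgraphs of Kneser graphs, \emph{Nieuw Arch. Wisk.} (3) 26 (1978), 454--461.

\bibitem{shearer83} J.\,B.~Shearer, A note on the independence number of triangle-free graphs, \emph{Discrete Math.} 46 (1983), 83--87.

\bibitem{shearer95} J.\,B.~Shearer, The independence number of dense graphs with large odd girth, \emph{Electron. J. Combin.} 2 (1995), N2.

\bibitem{steele} J.\,M.~Steele, An Efron--Stein inequality for nonsymmetric statistics, \emph{Ann. Statist.} 14 (1986), 753--758.

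\end{thebibliography}

\end{document}
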